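\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mfg}{\mathfrak g}
\newcommand{\slK}{\mathfrak{sl}_K}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Bflag}{B\text{-}\mathrm{mod}^{\Delta}}
\newcommand{\Bproj}{B^0\text{-}\mathrm{pmod}}

\begin{document}
\title[Categorification for the Brauer category]
{A short proof of the categorification theorem for the Brauer category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the locally unital algebra of the Brauer category with parameter
$\delta_0$, over an algebraically closed field $K$ of characteristic $p\neq2$.
Rui and Song identified $\mathbb C\otimes_{\mathbb Z}K_0(\Bflag)$ with the
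integrable highest weight $\slK$-module $V(\varpi_{(\delta_0-1)/2})$, in such a
way that the summands $\tilde E_i$ of the restriction functor act as the
generators of a Lie subalgebra $\mfg$. We give a short proof of this theorem.
One central element of $B$ grades the Grothendieck group, and the generators of
$\mfg$ appear as the homogeneous components of the ordinary branching rule.
No affine Brauer category, costandard modules or extension groups are needed.
As a complement, for $p=0$ we match standard and projective modules with the
monomial and quasi-canonical bases, without using the known decomposition
numbers of Brauer algebras.
\end{abstract}

\maketitle

\section{Introduction}

The algebras defined by Brauer in \cite{B} do for orthogonal and symplectic
groups what symmetric groups do for general linear groups. For symmetric
groups, refined restriction and induction turn the sum of the Grothendieck
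groups into a basic representation of $\slK$, which means $\mathfrak{sl}_\infty$
in characteristic $0$ and $\widehat{\mathfrak{sl}}_p$ in characteristic $p>0$;
see \cite{LLT, Kle}.

Rui and Song \cite{RS} found the analogue for Brauer algebras. They work with
the algebra $B$ of the whole Brauer category and with the category $\Bflag$ of
modules having a finite flag of standard modules. A Jucys--Murphy element
splits the restriction functor $\tilde E$ into summands $\tilde E_i$. Their
main theorem \cite[Theorem~4.3]{RS} says that
$\mathbb C\otimes_{\mathbb Z}K_0(\Bflag)$ is the $\slK$-module
$V(\varpi_{(\delta_0-1)/2})$, with $\tilde E_i$ acting as $e_i+f_{-i}$ (see
Theorem~\ref{main}). Their proof adapts work of Reynolds \cite{Re} and Brundan
\cite{Br} on oriented categories. It obtains the Jucys--Murphy elements from
the affine Brauer category and its cyclotomic quotients \cite{RS19},
constructs an exact sequence of bimodules, and computes how each map in that
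sequence interacts with these elements. The independence of the standard
classes comes from the vanishing of extensions with proper costandard modules.
The theorem was extended to cyclotomic quotients in \cite{GRS}. More recently,
actions of the affine Brauer category have been upgraded to
$2$-representations in \cite{GRS26, GRSW, BSW}.

We show that the original theorem needs much less. Let $E$ and $F$ be
restriction and induction for symmetric groups, and let $\Delta$ be the
standardization functor. Moving one endpoint of a diagram gives the ordinary
branching rule
\begin{equation}\label{plain}
0\longrightarrow\Delta(EV)\longrightarrow\tilde E\Delta(V)
\longrightarrow\Delta(FV)\longrightarrow0 .
\end{equation}
The point is that nothing has to be known about the maps in \eqref{plain}.
There is a central element $z$ of $B$ whose successive differences are the
Jucys--Murphy elements, and every homomorphism respects its generalized
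eigenspaces. The functors $\tilde E_i$ and $E_i$ lower the eigenvalue of $z$ by
$i$, while $F_i$ raises it by $i$. So the part of \eqref{plain} in which the
eigenvalue has dropped by $i$ reads $\tilde E_i=E_i+F_{-i}$. The independence
of the standard classes is seen in their lowest components. We quote two
results, both about group algebras: the injectivity of the Cartan map, and the
theorem on symmetric groups mentioned above, which \cite{RS} quotes in the same
form. No result of \cite{RS} is used.

The ingredients have a history. Comparing $B$ with symmetric groups through
\eqref{plain} is the strategy of \cite{Re, Br, RS}. For cell modules of Brauer
algebras, the branching rule and the action of the central element go back to
Doran, Wales and Hanlon \cite{DWH}, and the Jucys--Murphy elements are
Nazarov's \cite{N}. Cutting a functor into pieces by central characters is the
translation principle. It was applied to Brauer algebras in \cite{CDM}, and to
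the partition category in \cite{BV}. What we add is the observation that this
principle, for the single element $z$, yields the theorem of Rui and Song in
all odd characteristics and in characteristic zero.

For $p=0$, the classes of standard and projective modules are identified in
\cite[Theorems~5.1 and~5.6]{RS}. The projective case is deduced there from the
known decomposition numbers of Brauer algebras (see \cite{CD, ES}). We prove
both statements directly. For this we use a sign-twisted form of the
Schur--Weyl construction of Sam and Snowden \cite{SS1, SS2}, and we verify the
properties that we need.

Section~2 sets up standard modules and the element $z$. Section~3 proves the
branching rule and refines it. Section~4 states the main theorem and completes
its proof. Section~5 contains the complement for $p=0$, on which the main
theorem does not depend.

\section{The Brauer category and a central element}

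Fix an algebraically closed field $K$ of characteristic $p\neq2$ and a scalar
$\delta_0\in K$. We write
\[
u=\tfrac{\delta_0-1}{2}.
\]

An \emph{$(m,n)$-diagram} is a partition into pairs of a bottom row of $m$
points and a top row of $n$ points. A pair is a \emph{cap} if it lies in the
bottom row, a \emph{cup} if it lies in the top row, and a \emph{vertical
strand} otherwise. The algebra $B$ of the Brauer category \cite{LZ} has the
diagrams as a basis. The product $DD'$ is obtained by stacking $D$ on top of
$D'$ and replacing each loop by $\delta_0$. It is zero if the rows do not
match. We write $D\otimes D'$ for $D$ with $D'$ placed on its right, $1_m$ for
the identity diagram on $m$ points, $U$ for the single cup and $A$ for the
single cap. Every diagram is a product of permutations and diagrams
$1_m\otimes U$ and $1_m\otimes A$. Turning diagrams upside down defines an
anti-involution $\tau$ of $B$. A $B$-module is a left module $M$ with
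$M=\bigoplus_n M_n$, where $M_n=1_nM$.

The permutations span the subalgebra $B^0=\bigoplus_m K\Sy_m$, and the diagrams
without cups span a larger subalgebra $B^\sharp$. A $B^0$-module $V$ becomes a
$B^\sharp$-module when diagrams with a cap act as zero. Put
$\Delta(V)=B\otimes_{B^\sharp}V$.

Here is a more concrete description. A cap of $D'$ survives in $DD'$, so the
diagrams in $B1_m$ having a cap span a $(B,K\Sy_m)$-sub-bimodule $R_m$. As a
left module, $R_m$ is generated by those of its diagrams that have no cup.
Hence, for a $K\Sy_m$-module $V$,
\begin{equation}\label{model}
\Delta(V)=C_m\otimes_{K\Sy_m}V,\qquad\text{where } C_m=B1_m/R_m .
\end{equation}
The diagrams in $B1_m$ without caps form a basis of $C_m$. In particular,
\begin{equation}\label{lowest}
\Delta(V)_n=0\ \text{ for } n<m,\qquad \Delta(V)_m=V .
\end{equation}

Let $\Bproj$ be the category of finite dimensional projective $B^0$-modules.
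Its indecomposable objects $Y(\lambda)$ are labelled by the $p$-regular
partitions, and the \emph{standard modules} are
$\Delta(\lambda)=\Delta(Y(\lambda))$. Let $\Bflag$ be the category of
$B$-modules that have a finite filtration with standard sections. It is closed
under extensions, and its objects have finite dimensional components. Its
Grothendieck group $K_0(\Bflag)$ is formed with respect to short exact
sequences. We abbreviate $\mathbb C\otimes_{\mathbb Z}K_0(?)$ to $[K_0(?)]$.

\begin{Lemma}\label{K0}
The functor $\Delta$ induces an isomorphism $K_0(\Bproj)\to K_0(\Bflag)$.
\end{Lemma}

\begin{proof}
The map is onto by the definition of $\Bflag$. Take $x=\sum_m x_m\neq0$, with
$x_m$ in the Grothendieck group of projective $K\Sy_m$-modules, and let $m$ be
minimal with $x_m\ne0$. The exact functor $M\mapsto M_m$ maps $K_0(\Bflag)$ to
the Grothendieck group of all finite dimensional $K\Sy_m$-modules. By
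\eqref{lowest}, it sends $\Delta(x)$ to the image of $x_m$ under the Cartan
map, that is, the natural map between these two Grothendieck groups of $\Sy_m$.
The Cartan map of a finite group is injective \cite[\S16.1]{Se}. So
$\Delta(x)\neq0$.
\end{proof}

For $k<l\le n$, let $(k,l)\in1_nB1_n$ be the transposition. Let
$\overline{(k,l)}$ be the diagram with a cap and a cup on the points $k,l$ and
identity strands elsewhere. Put $t_{kl}=(k,l)-\overline{(k,l)}$ and
\[
z_n=nu\,1_n+\sum_{k<l\le n}t_{kl},\qquad
z^0_n=nu\,1_n+\sum_{k<l\le n}(k,l).
\]
The element $z_n^0$ is central in $K\Sy_n$. The next lemma says that the family
$z=(z_n)$ is central in $B$.

\begin{Lemma}\label{central}
We have $z_nD=Dz_m$ for every $(m,n)$-diagram $D$.
\end{Lemma}

\begin{proof}
Conjugation by a permutation permutes the $t_{kl}$, and $\tau$ fixes $z_n$. So
it is enough to treat $D=1_m\otimes U$. Write $r=m+1$ and $s=m+2$. Then
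\[
t_{kl}D=Dt_{kl}\quad(k<l\le m),\qquad t_{rs}D=(1-\delta_0)D=-2uD .
\]
For $k\le m$ we have $(k,r)D=\overline{(k,s)}D$, since both sides have the cup
$\{k,s\}$ and join the bottom point $k$ to the top point $r$. Likewise
$(k,s)D=\overline{(k,r)}D$. Therefore $(t_{kr}+t_{ks})D=0$. Adding these
identities gives $z_{m+2}D=Dz_m$.
\end{proof}

Thus $z$ acts on each $B$-module $M$ as an endomorphism, by $z_n$ on $M_n$, and
it commutes with all homomorphisms. Let $M[\kappa]$ be its generalized
eigenspace for $\kappa\in K$. Each $z_n$ lies in a finite dimensional algebra,
so $M=\bigoplus_\kappa M[\kappa]$ and the functor $M\mapsto M[\kappa]$ is
exact. For a $B^0$-module $V$, define $V[\kappa]$ in the same way using
$z^0=(z_n^0)$. In the model \eqref{model} we have
$z(D\otimes v)=Dz_m\otimes v=D\otimes z^0_mv$, because $D\overline{(k,l)}$ lies
in $R_m$. Hence
\begin{equation}\label{commute}
\Delta(V)[\kappa]=\Delta(V[\kappa]).
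\end{equation}

\section{Restriction and induction}

The restriction functor $\tilde E$ on $B$-modules is given by
$(\tilde EM)_n=M_{n+1}$, where a diagram $D$ acts as $D\otimes1_1$. For a
$K\Sy_m$-module $V$, let $EV$ be its restriction to $\Sy_{m-1}$ (zero if
$m=0$), and let $FV=K\Sy_{m+1}\otimes_{K\Sy_m}V$. The Jucys--Murphy elements
are
\begin{equation}\label{JM}
\begin{aligned}
X_{n+1}&=u+\sum_{k\le n}t_{k,n+1}=z_{n+1}-z_n\otimes1_1,\\
X^0_{n+1}&=u+\sum_{k\le n}(k,n+1)=z^0_{n+1}-z^0_n\otimes1_1 .
\end{aligned}
\end{equation}
By Lemma~\ref{central}, the operators $X_{n+1}$ on the spaces $M_{n+1}$ form an
endomorphism of $\tilde EM$, natural in $M$. Similarly, $X^0_m$ acts on $EV$,
and $g\otimes v\mapsto gX^0_{m+1}\otimes v$ acts on $FV$.

\begin{Defn}
For $i\in K$, let $\tilde E_iM$, $E_iV$ and $F_iV$ be the generalized
$i$-eigenspaces of these endomorphisms of $\tilde EM$, $EV$ and $FV$.
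\end{Defn}

These functors are direct summands of $\tilde E$, $E$ and $F$. So they are
exact, and $E_i$ and $F_i$ preserve $\Bproj$. They are the functors of
\cite{RS}: the elements \eqref{JM} satisfy $X_1=u$ and
$X_{n+1}=(n,n+1)(X_n\otimes1_1)(n,n+1)+t_{n,n+1}$, which is the recursion that
determines the dotted strands used there.

\begin{Lemma}\label{branch}
For every projective $K\Sy_m$-module $V$ there is an exact sequence of
$B$-modules of the form \eqref{plain}.
\end{Lemma}

\begin{proof}
Regard the last top point of an $(m,n+1)$-diagram as an extra bottom point,
numbered $m+1$. The left action of $B$ on $\tilde E(B1_m)$ and the right action
of $\Sy_m$ do not touch this point. So we obtain an isomorphism of
$(B,K\Sy_m)$-bimodules $\tilde E(B1_m)\cong B1_{m+1}$. It identifies
$\tilde EC_m$ with $B1_{m+1}/R'$, where $R'$ is spanned by the diagrams having
a cap among the first $m$ bottom points.

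Since $R'\subseteq R_{m+1}$, this bimodule maps onto $C_{m+1}$. The kernel has
as a basis the diagrams whose only cap is $\{k,m+1\}$ for some $k\le m$. It is
zero if $m=0$. Otherwise, the basis elements with $k=m$ are the $D\otimes A$
with $D$ free of caps, and they span a copy of the $(B,K\Sy_{m-1})$-bimodule
$C_{m-1}$. The group $\Sy_m$ permutes the values of $k$ transitively, with
stabilizer $\Sy_{m-1}$. This gives an exact sequence of bimodules
\[
0\longrightarrow C_{m-1}\otimes_{K\Sy_{m-1}}K\Sy_m\longrightarrow
\tilde EC_m\longrightarrow C_{m+1}\longrightarrow0 .
\]
Apply the exact functor $?\otimes_{K\Sy_m}V$ and use \eqref{model}.
\end{proof}

\begin{Lemma}\label{degree}
Let $M$ be a $B$-module with $M=M[\kappa]$, and let $V$ be a $K\Sy_m$-module
with $V=V[\kappa]$. Then
\[
\tilde E_iM=(\tilde EM)[\kappa-i],\qquad E_iV=(EV)[\kappa-i],\qquad
F_iV=(FV)[\kappa+i].
\]
\end{Lemma}

\begin{proof}
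On $(\tilde EM)_n=M_{n+1}$ the element $z$ acts as
$z_n\otimes1_1=z_{n+1}-X_{n+1}$. Here $z_{n+1}-\kappa$ is nilpotent and
commutes with $X_{n+1}$. This proves the first formula, and the same argument
with $z^0$ proves the second. On $FV$ we have
\[
z^0_{m+1}(g\otimes v)=g\otimes z^0_mv+gX^0_{m+1}\otimes v .
\]
The two operators on the right commute, and the first has $\kappa$ as its only
eigenvalue. This proves the third formula.
\end{proof}

\begin{Prop}\label{refined}
For $V\in\Bproj$ and $i\in K$ there is an exact sequence
\[
0\longrightarrow\Delta(E_iV)\longrightarrow\tilde E_i\Delta(V)
\longrightarrow\Delta(F_{-i}V)\longrightarrow0 .
\]
Consequently $\tilde E_i$ preserves $\Bflag$, and
$\tilde E_i\circ\Delta=\Delta\circ(E_i+F_{-i})$ on Grothendieck groups.
\end{Prop}

\begin{proof}
By additivity we may assume that $V$ is a $K\Sy_m$-module with $V=V[\kappa]$.
Then $\Delta(V)=\Delta(V)[\kappa]$ by \eqref{commute}. Apply the exact functor
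$?[\kappa-i]$ to the sequence of Lemma~\ref{branch}. By \eqref{commute} and
Lemma~\ref{degree}, its three terms become the three terms displayed above.
The consequences hold because $\tilde E_i$ is exact and $E_iV$ and $F_{-i}V$
lie in $\Bproj$.
\end{proof}

\section{The Lie algebra action}

Put $I_0=u+\mathbb Z1_K$ and $I=I_0\cup-I_0$. Let $\slK$ be the complex
Kac--Moody algebra with Chevalley generators $e_i,f_i$ $(i\in I_0)$, whose
Dynkin diagram joins each $i$ to $i+1$. Let $V(\varpi_u)$ be its integrable
highest weight module for the fundamental weight $\varpi_u$. Since
$2u=\delta_0-1$, the sets $I_0$ and $-I_0$ are equal if
$\delta_0\in\mathbb Z1_K$, and disjoint otherwise.

\begin{Defn}\label{tildee}
For $i\in I$, put
\[
\tilde e_i=\begin{cases}
e_i+f_{-i},&\text{if $\delta_0\in\mathbb Z1_K$,}\\
e_i,&\text{if $\delta_0\notin\mathbb Z1_K$ and $i\in I_0$,}\\
f_{-i},&\text{if $\delta_0\notin\mathbb Z1_K$ and $i\in-I_0$.}
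\end{cases}
\]
Let $\mfg$ be the Lie subalgebra of $\slK$ generated by the $\tilde e_i$ if
$\delta_0\in\mathbb Z1_K$, and let $\mfg=\slK$ otherwise.
\end{Defn}

With the convention $e_i=f_i=0$ for $i\notin I_0$, we have
$\tilde e_i=e_i+f_{-i}$ in all three cases. The following is the classical
theorem on symmetric groups, with residues shifted by $u$.

\begin{Theorem}[{\cite{LLT}, \cite[Theorem~9.5.1]{Kle}}]\label{sym}
We have $E_i=F_i=0$ for $i\notin I_0$. There is a linear isomorphism
$\phi:[K_0(\Bproj)]\to V(\varpi_u)$ that sends $[Y(\emptyset)]$ to a highest
weight vector and satisfies $\phi E_i=e_i\phi$ and $\phi F_i=f_i\phi$ for all
$i\in I_0$.
\end{Theorem}

We can now prove the theorem of Rui and Song.

\begin{Theorem}\label{main}
The functors $\tilde E_i$ preserve $\Bflag$. The space $[K_0(\Bflag)]$ is a
$\mfg$-module on which $\tilde e_i$ acts as $\tilde E_i$ for every $i\in I$.
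There is an isomorphism of $\mfg$-modules
\[
\varphi:[K_0(\Bflag)]\longrightarrow V(\varpi_{\frac{\delta_0-1}{2}})
\]
that sends $[\Delta(\emptyset)]$ to a highest weight vector.
\end{Theorem}

\begin{proof}
The first assertion is in Proposition~\ref{refined}. By Lemma~\ref{K0} and
Theorem~\ref{sym}, the map $\varphi=\phi\circ\Delta^{-1}$ is a linear
isomorphism, and it sends $[\Delta(\emptyset)]$ to a highest weight vector.
Proposition~\ref{refined} gives
\[
\varphi\,\tilde E_i=\phi\,(E_i+F_{-i})\,\Delta^{-1}
=(e_i+f_{-i})\,\varphi=\tilde e_i\,\varphi\qquad(i\in I).
\]
So the action of $\mfg$ carried back along $\varphi$ has the stated
properties.
\end{proof}

\section{Monomial and quasi-canonical bases for $p=0$}

Assume now that $p=0$ and $\delta_0\in\mathbb Z$. Then $Y(\lambda)$ is the
Specht module $S(\lambda)$. We write $\lambda'$ for the conjugate of $\lambda$
and put $d=\frac{\delta_0}2-1$.

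Let $\mathbb W$ be the $\slK$-module with basis $w_a$ $(a\in d+\mathbb Z)$ on
which $e_iw_{i-1/2}=w_{i+1/2}$ and $f_iw_{i+1/2}=w_{i-1/2}$, all other basis
vectors being killed. The semi-infinite wedge space
$\bigwedge^\infty_d\mathbb W$ has the \emph{monomial basis}
$w_{\lambda,d}=w_{d+1-\lambda_1}\wedge w_{d+2-\lambda_2}\wedge\cdots$, indexed
by partitions.

\begin{Prop}\label{monomial}
In Theorem~\ref{main} one can take $V(\varpi_u)=\bigwedge^\infty_d\mathbb W$
and $\varphi([\Delta(\lambda)])=w_{\lambda',d}$.
\end{Prop}

\begin{proof}
By Young's branching rule, $F_i$ adds and $E_i$ removes a box of content $i-u$,
giving zero if this is impossible. A box placed at the foot of column $k$ of
$\lambda$ has $i=u+k-\lambda'_k-1$. Adding it lowers the $k$th index of
$w_{\lambda',d}$ from $d+k-\lambda'_k=i+\frac12$ to $i-\frac12$, and the wedge
vanishes exactly when the box is not addable. Removal is the reverse step. So
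$[S(\lambda)]\mapsto w_{\lambda',d}$ can serve as $\phi$ in Theorem~\ref{sym}.
\end{proof}

Let $|\lambda|=m$. Any nonzero vector of $\Delta(\lambda)_m=S(\lambda)$
generates $\Delta(\lambda)$. So $\Delta(\lambda)$ has a unique simple quotient
$L(\lambda)$, and $L(\lambda)_m=S(\lambda)$. Every simple $B$-module has this
form, because its lowest nonzero component is killed by all diagrams with a
cap and contains a Specht module. Let $P(\lambda)$ be the projective cover of
$L(\lambda)$. For a module $M$ and a simple module $L$, we write $[M:L]$ for
the largest number of sections isomorphic to $L$ in a finite filtration of
$M$. The next lemma is the usual reciprocity for cellular algebras \cite{GL}.

\begin{Lemma}\label{BGG}
The module $P(\lambda)$ lies in $\Bflag$, and
$[P(\lambda)]=\sum_\mu[\Delta(\mu):L(\lambda)]\,[\Delta(\mu)]$. Only
partitions with $|\lambda|-|\mu|\in\{0,2,4,\dots\}$ contribute.
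\end{Lemma}

\begin{proof}
Choose a primitive idempotent $\epsilon\in1_mB1_m$ with
$\epsilon L(\lambda)\neq0$. Then $B\epsilon\cong P(\lambda)$ and
$\dim\epsilon M=[M:L(\lambda)]$. The algebra $1_mB1_m$ acts on $L(\lambda)_m$
through $K\Sy_m$, on which $\tau$ is inversion, and $S(\lambda)$ is self-dual.
So $\tau(\epsilon)L(\lambda)\neq0$, and $P(\lambda)\cong B\tau(\epsilon)$ too.

Let $J_k$ be the ideal spanned by the diagrams with at most $k$ vertical
strands. A diagram with exactly $k$ such strands factors as $D\tau(D')$, where
$D,D'\in B1_k$ have no caps. The pair $(D,D')$ is unique up to
$(D,D')\mapsto(Dg,D'g)$ for $g\in\Sy_k$. Hence $B\tau(\epsilon)$ is filtered by
the submodules $J_k\tau(\epsilon)$ with $k\le m$, and the sections are
$\Delta(\epsilon C_k)$. Here $\epsilon C_k$ is made into a left $\Sy_k$-module
by inversion. It is zero unless $m-k$ is even. For $|\mu|=k$, the multiplicity
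of $S(\mu)$ in $\epsilon C_k$ is
$\dim(\epsilon C_k\otimes_{K\Sy_k}S(\mu))=\dim\epsilon\Delta(\mu)$.
\end{proof}

We next recall the Lie algebra that defines the quasi-canonical basis. Let
$\mathsf e_{a,b}$ be matrix units indexed by nonzero integers. Then
$\mathfrak{so}_{2\infty}$ is spanned by the following elements, for $a,b\ge1$:
\[
h_{ab}=\mathsf e_{a,b}-\mathsf e_{-b,-a},\qquad
x_{ab}=\mathsf e_{-b,a}-\mathsf e_{-a,b},\qquad
y_{ab}=\mathsf e_{a,-b}-\mathsf e_{b,-a}.
\]
The $h_{ab}$ span $\mathfrak l\cong\mathfrak{gl}_\infty$. Let $N$ be its
natural module, with basis the letters $1,2,\dots$ of weights
$\zeta_1,\zeta_2,\dots$. The $y_{ab}$ and the $x_{ab}$ span abelian
subalgebras, isomorphic as $\mathfrak l$-modules to $\bigwedge^2N$ and to its
restricted dual. The remaining relation is
\begin{equation}\label{xy}
[x_{ab},y_{rs}]=-\delta_{ar}h_{sb}+\delta_{as}h_{rb}
+\delta_{br}h_{sa}-\delta_{bs}h_{ra}.
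\end{equation}
Let $\mathfrak p$ be spanned by $\mathfrak l$ and the $x_{ab}$. For a partition
$\lambda$, put $\bar\lambda=\sum_k(\lambda'_k-\frac{\delta_0}2)\zeta_k$. Let
$\mathrm M(\bar\lambda)$ be the module induced from the irreducible
$\mathfrak p$-module of highest weight $\bar\lambda$, and let
$\mathrm L(\bar\lambda)$ be its simple quotient. These modules are defined over
$\mathbb Q$, so we may work over $K$ without changing their multiplicities. The
\emph{quasi-canonical basis} of \cite{RS} consists of the vectors
\[
P_{\lambda'}=\sum_{|\lambda|-|\mu|\in\{0,2,4,\dots\}}
[\mathrm M(\bar\mu):\mathrm L(\bar\lambda)]\,w_{\mu',d}.
\]

\begin{Prop}\label{Phi}
There is an exact functor $\Phi$ from $B$-modules to
$\mathfrak{so}_{2\infty}$-modules such that
$\Phi(\Delta(\lambda))\cong\mathrm M(\bar\lambda)$ and
$\Phi(L(\lambda))\cong\mathrm L(\bar\lambda)$ for all $\lambda$.
\end{Prop}

\begin{proof}
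Put $\Phi(M)=\bigoplus_m\Phi_m(M)$, where $\Phi_m(M)$ is the space of
$\Sy_m$-coinvariants in $N^{\otimes m}\otimes M_m\otimes\mathrm{sgn}$. This is
exact in $M$. The space $\Phi_m(M)$ is spanned by symbols $[\mathbf a\,|\,v]$,
where $\mathbf a$ is a word of length $m$ and $v\in M_m$. They satisfy
$[g\mathbf a\,|\,gv]=\mathrm{sgn}(g)[\mathbf a\,|\,v]$ for $g\in\Sy_m$. Define
operators as follows.
\begin{itemize}
\item $h_{ab}=h'_{ab}-\frac{\delta_0}{2}\delta_{ab}$, where $h'_{ab}$ is the
sum over all ways of changing one letter $b$ into $a$.
\item $y_{ab}[\mathbf a\,|\,v]=[ab\,\mathbf a\,|\,(U\otimes1_m)v]$.
\item $x_{ab}[\mathbf a\,|\,v]$ is a sum over the ordered pairs of distinct
positions of $\mathbf a$ that carry the letters $a,b$. For each pair, move it
to the front so as to write the symbol as $\pm[ab\,\mathbf a'\,|\,v']$. The
corresponding term is $\pm[\mathbf a'\,|\,(A\otimes1_{m-2})v']$.
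\end{itemize}
The operators $x_{ab}$ and $y_{ab}$ are antisymmetric in $a,b$, since a
crossing is absorbed by a cap or a cup. They transform correctly under
$\mathfrak l$, since inserting and contracting letters are equivariant
operations. Exchanging two pairs of positions is an even permutation, so the
$x_{ab}$ commute among themselves, and so do the $y_{ab}$.

To check \eqref{xy}, sort the terms of $x_{ab}y_{rs}[\mathbf a\,|\,v]$ by how
many ends of the new cup meet the cap. The terms with no such end give
$y_{rs}x_{ab}$. The terms with two ends contain a loop and give
$\delta_0(\delta_{ar}\delta_{bs}-\delta_{as}\delta_{br})$. Suppose that the cap
joins the new letter $r=a$ to an old letter $b$. We may take
$\mathbf a=b\,\mathbf a'$. One transposition turns the word $rsb\,\mathbf a'$
into $rbs\,\mathbf a'$, and the cap then straightens the cup, leaving
$-[s\,\mathbf a'\,|\,v]$. These terms add up to $-\delta_{ar}h'_{sb}$. By
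antisymmetry, the terms with one end give the right side of \eqref{xy} with
$h'$ in place of $h$. The loop terms are exactly the difference between the
two expressions. So $\Phi(M)$ is an $\mathfrak{so}_{2\infty}$-module. Its
submodules are graded, because the weight of a symbol determines $m$.

Let $|\lambda|=m$. By Schur--Weyl duality, $\Phi_m(\Delta(\lambda))$ is the
irreducible $\mathfrak l$-module of highest weight $\bar\lambda$. By
\eqref{lowest}, it is killed by the $x_{ab}$. This gives a homomorphism
\[
\mathrm M(\bar\lambda)=\mathrm{Sym}(\textstyle\bigwedge^2N)\otimes
\Phi_m(\Delta(\lambda))\longrightarrow\Phi(\Delta(\lambda)).
\]
By \eqref{model}, the $\Sy_{m+2k}$-module $\Delta(\lambda)_{m+2k}$ is induced
from its subspace $(U^{\otimes k}\otimes1_m)\otimes S(\lambda)$. This subspace
is a module for $(\Sy_2\wr\Sy_k)\times\Sy_m$, with the first factor acting
trivially. The coinvariants of $\Sy_2\wr\Sy_k$ in
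$N^{\otimes2k}\otimes\mathrm{sgn}$ are $\mathrm{Sym}^k(\bigwedge^2N)$. So the
homomorphism is bijective.

It follows that $\Phi(L(\lambda))$ is a nonzero quotient of
$\mathrm M(\bar\lambda)$, and it remains to show that it is simple. Let $Q$ be
a nonzero submodule, with lowest nonzero degree $k$. Every irreducible
constituent of $N^{\otimes k}$ has the weight $\zeta_1+\dots+\zeta_k$. So $Q$
contains a vector $[12\cdots k\,|\,v]$ with $0\neq v\in L(\lambda)_k$. This
vector is killed by all $x_{ab}$. As its letters are distinct, $v$ is killed by
every diagram with a cap. Hence $L(\lambda)=Bv$ vanishes in degrees below $k$,
and $k=m$. Then $Q$ contains the irreducible $\mathfrak l$-module
$\Phi_m(L(\lambda))$, which generates $\Phi(L(\lambda))$.
\end{proof}

\begin{Theorem}
With $\varphi$ as in Proposition~\ref{monomial}, we have
$\varphi([P(\lambda)])=P_{\lambda'}$ for every partition $\lambda$.
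\end{Theorem}

\begin{proof}
Let $m=|\lambda|$. A submodule generated by a nonzero vector of degree $m$ has
a simple quotient that is nonzero in degree $m$. By induction on $\dim M_m$,
any $B$-module $M$ with $\dim M_m<\infty$ therefore has a finite filtration in
which every section is simple or vanishes in degree $m$. Apply $\Phi$ to such a
filtration of $\Delta(\mu)$. By Proposition~\ref{Phi}, we get a filtration of
$\mathrm M(\bar\mu)$ in which each simple section $L(\nu)$ has become
$\mathrm L(\bar\nu)$. The other sections do not have the weight $\bar\lambda$.
Hence $[\Delta(\mu):L(\lambda)]=[\mathrm M(\bar\mu):\mathrm L(\bar\lambda)]$.
The theorem now follows from Lemma~\ref{BGG} and Proposition~\ref{monomial}.
\end{proof}

\end{document}
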